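\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title[Steady magnetohydrodynamics with arbitrary fluxes]{Existence theorems for the steady magnetohydrodynamic equations with arbitrary fluxes in two-dimensional multiply-connected bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
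We consider steady incompressible magnetohydrodynamics in a bounded plane domain with finitely many holes, the velocity and the normal magnetic field being prescribed on the boundary. We prove that a solution exists for data of any size, for every viscosity and resistivity, and for arbitrary fluid fluxes through the boundary components. We assume only that these fluxes add up to zero and that the magnetic data obey Gauss's law on each component. This solves the plane magnetohydrodynamic version of Leray's flux problem. Nonzero magnetic fluxes are admitted when the resistivity is large, when the fluid fluxes are small, or when the problem has an axis of symmetry. All proofs are built on the total head pressure. The Lorentz force spoils its maximum principle, which we replace by a weighted identity whose weight is controlled independently of the flow.
\end{abstract}

\maketitle

\section{Introduction}

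Let $\Omega\subset\BR^2$ be a bounded domain whose boundary consists of disjoint closed $C^\infty$-curves $\Gamma_0,\dots,\Gamma_N$, $N\ge0$. The steady plane motion of a viscous, electrically conducting, incompressible fluid in $\Omega$ is governed by the magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\left.\begin{aligned}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p+j\,b^\perp&=f\\
\eta j-u\cdot b^\perp&=e\\
j=\curl b,\qquad \dv u=\dv b&=0
\end{aligned}\right\}\quad\text{in }\Omega,
\end{equation}
which we supplement with the conditions
\begin{equation}\label{BC}
u=a\ \text{ on }\pO,\qquad b=b_*+\nabla^\perp\alpha\ \text{ in }\Omega\ \text{ with }\ \alpha=0\ \text{ on }\pO.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the magnetic field $b$. The viscosity $\nu$ and the resistivity $\eta$ are positive constants, and we write
\[
v^\perp=(-v_2,v_1),\qquad \nabla^\perp=(-\partial_2,\partial_1),\qquad \curl v=\partial_2v_1-\partial_1v_2=\dv v^\perp .
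\]
The data are the force $f$, the scalar function $e$, the boundary velocity $a$ and a solenoidal field $b_*$. With $n$ the outer unit normal, the fluid fluxes and the magnetic fluxes are
\[
F_i=\int_{\Gamma_i}a\cdot n\,ds,\qquad G_i=\int_{\Gamma_i}b_*\cdot n\,ds,\qquad i=0,\dots,N.
\]
A solution can exist only if
\begin{equation}\label{flux}
F_0+\dots+F_N=0 .
\end{equation}

The second equation in \eqref{MHD} is Ohm's law. It is the integrated form of the induction equation $-\eta\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u=\nabla^\perp e$, with the electric boundary datum included in $e$. The magnetic condition in \eqref{BC} says that $b$ and $b_*$ have the same normal component on $\pO$ and the same flux across every curve joining two boundary components. These are the usual boundary conditions of the theory; see \cite{GLL,GMP}. If the magnetic field extends to a solenoidal field inside the holes, as a physical field does, then Gauss's law gives
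\begin{equation}\label{Gauss}
G_0=\dots=G_N=0 .
\end{equation}
No such law restricts the numbers $F_i$, since fluid may be injected or withdrawn through the walls.

Our aim is to solve \eqref{MHD}--\eqref{BC} under \eqref{flux} and \eqref{Gauss} alone. In the absence of a magnetic field this is Leray's flux problem. Leray \cite{Leray} found a solution when every $F_i$ vanishes. The later work on small fluxes and on symmetric flows is described in \cite{Amick} and \cite[Chapter IX]{Galdi}. The general plane case was settled by Korobkov, Pileckas and Russo \cite{KPR}, and Zhang \cite{Zhang} has recently treated Lipschitz domains and data of low regularity. Galdi and Yamamoto \cite{GY} carried the method of \cite{KPR} over to slip boundary conditions.

Much less is available for conducting fluids. The study of steady boundary value problems goes back to Solonnikov \cite{Sol}. Gunzburger, Meir and Peterson \cite{GMP} proved existence for nonhomogeneous data when $a$ is small in $W^{1/2,2}(\pO)$ relative to $\nu$ and $\eta$. Alekseev \cite{Alekseev} admitted large data, with $a$ tangent to the boundary. Both papers are set in three dimensions, where the problem is harder. We know of no earlier existence theorem for \eqref{MHD}--\eqref{BC} that allows large fluxes $F_i$ in a general plane domain.

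We prove that \eqref{flux} and \eqref{Gauss} imply existence for all $\nu,\eta>0$ and all data (Theorem \ref{T1}). We also give three situations in which \eqref{Gauss} can be dropped. In the first, $\eta$ exceeds a threshold that is independent of the magnetic data (Theorem \ref{T2}). In the second, the $F_i$ are small, while $a$ itself may be large (Theorem \ref{T3}). In the third, there is an axis of symmetry (Theorem \ref{T4}).

Everything depends on an a priori estimate, and Hopf's cut-off construction cannot in general provide one when the fluxes are nonzero \cite{Takeshita}. The alternative, followed in \cite{KPR,GY}, uses two properties of the total head pressure $\Phi=p+\frac12|u|^2$. The first is that, in the inviscid limit produced by Leray's contradiction argument, $\Phi$ is constant on each $\Gamma_i$. Galdi and Yamamoto observed that this needs only the normal velocity to vanish. Their observation suits MHD, because the limiting magnetic field is tangent to the boundary but need not vanish there. It leads to Theorems \ref{T3} and \ref{T4}.

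The second property is an elliptic equation for $\Phi$, which in \cite{KPR,GY} is integrated over regions bounded by level lines of $\Phi$. For \eqref{MHD} with $f=0$ and $e=0$ it becomes
\begin{equation}\label{head}
\nu\Delta\Phi-u\cdot\nabla\Phi=\nu\omega^2+\eta j^2-\nu\dv(j\,b^\perp),\qquad \omega=\curl u .
\end{equation}
The last term has no sign, so $\Phi$ is no longer a subsolution. Nor can the Lorentz force be regarded as a given force, since our bound for the Maxwell stress $b\otimes b$ is of the same order as the viscous stress (Lemma \ref{L:b}). We therefore integrate \eqref{head} against a positive solution $m$ of the adjoint equation. This amounts to testing the momentum equation with the field $mu+\nu\nabla m$, which is solenoidal and tangent to $\pO$. The main work is to estimate $m$ uniformly in $u$, and to remove the slip of this field at the wall at negligible cost.

Several of our tools have been used elsewhere. Duality with the adjoint of the head pressure operator is due to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}, and a weight in the kernel of such an adjoint appears in \cite{PV} in the study of self-similar solutions. Positive solutions of the no-flux problem are discussed in \cite{DV}. Bounds independent of a solenoidal drift are found in \cite{BKNR}, and logarithmic moduli of continuity for plane drifts in \cite{SSSZ,SVZ}. We prove the versions that we need.

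Two cases are not decided here. One is the plane problem in which the $F_i$ are large, some $G_i$ is nonzero, $\eta$ is small and there is no symmetry. The other is the three-dimensional problem, which contains Leray's problem in space.

Section \ref{S2} states the results. Section \ref{S3} reduces existence to an a priori estimate and constructs the weight and the boundary corrector. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S6}.

\section{Results}\label{S2}

The norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$ are written $\norm{\cdot}_q$ and $\norm{\cdot}_{k,q}$. We let $V$ be the space of solenoidal fields in $W^{1,2}_0(\Omega)$, and we put $W=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$. Throughout the paper the data satisfy \eqref{flux} and
\begin{equation}\label{data}
a\in W^{3/2,2}(\pO),\quad b_*\in W^{1,2}(\Omega),\quad \dv b_*=0,\quad f\in W^{-1,2}(\Omega),\quad e\in L^2(\Omega).
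\end{equation}

\subsection{Variational formulation and weak solutions}
For a solenoidal $u$ we have $-\Delta u=\nabla^\perp\omega$ and $(u\cdot\nabla)u=\frac12\nabla|u|^2-\omega u^\perp$. Hence the first equation in \eqref{MHD} reads
\[
\nu\nabla^\perp\omega-\omega u^\perp+j\,b^\perp+\nabla\Phi=f .
\]

\begin{defi}
A pair $u,b\in W^{1,2}(\Omega)$ is a \emph{weak solution} of \eqref{MHD}--\eqref{BC} if
\begin{enumerate}
\item $\dv u=0$, $u=a$ on $\pO$, and $b=b_*+\nabla^\perp\alpha$ with $\alpha\in W$;
\item $\eta j-u\cdot b^\perp=e$ almost everywhere in $\Omega$;
\item for every $\varphi\in V$,
\begin{equation}\label{weak}
\nu\int_\Omega\omega\curl\varphi\,dx-\int_\Omega(\omega u^\perp-j\,b^\perp)\cdot\varphi\,dx=\langle f,\varphi\rangle .
\end{equation}
\end{enumerate}
\end{defi}

The pressure is recovered from \eqref{weak} by de Rham's theorem. If the data are smooth, then $u,b\in C^\infty(\Ob)$. This follows by the usual bootstrap from the $L^q$-estimates for the Stokes problem \cite[Chapter IV]{Galdi} and for the Dirichlet problem satisfied by $\alpha$.

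\subsection{Existence results for arbitrary fluid fluxes}
The following is our main theorem.

\begin{theo}\label{T1}
Let $\nu,\eta>0$, and let the data satisfy \eqref{flux}, \eqref{Gauss} and \eqref{data}. Then problem \eqref{MHD}--\eqref{BC} has a weak solution.
\end{theo}

\begin{rema}
(i) For $b_*=0$ and $e=0$ one has $b=0$, and we obtain another proof of the plane theorem of \cite{KPR} for smooth domains. It uses neither Bernoulli's law on streamlines nor the Morse--Sard theorem for Sobolev functions.

(ii) Under \eqref{Gauss} we can write $b=\nabla^\perp A$. If $e=0$, then $u$ and $\mathbf d=(\cos A,\sin A)$ solve the steady simplified Ericksen--Leslie system for nematic liquid crystals,
\[
-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi+\dv(\nabla\mathbf d\odot\nabla\mathbf d)=f,\qquad (u\cdot\nabla)\mathbf d=\eta(\Delta\mathbf d+|\nabla\mathbf d|^2\mathbf d).
\]
So this system, too, is solvable for arbitrary $F_i$, whenever the boundary director is smooth and has degree zero on each $\Gamma_i$.
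\end{rema}

If the resistivity is large, both families of fluxes may be arbitrary.

\begin{theo}\label{T2}
For every $\nu>0$ and $R_0>0$ there is $\eta_0=\eta_0(\Omega,\nu,R_0)$ with the following property. If $\eta\ge\eta_0$, if the data satisfy \eqref{flux} and \eqref{data}, and if $\norm{a}_{W^{3/2,2}(\pO)}<R_0$, then problem \eqref{MHD}--\eqref{BC} has a weak solution.
\end{theo}

Note that $\eta_0$ does not depend on $b_*$, $f$ or $e$.

\subsection{An existence result for small fluid fluxes}

\begin{theo}\label{T3}
There is $c_\Omega>0$, depending only on $\Omega$, such that problem \eqref{MHD}--\eqref{BC} has a weak solution whenever the data satisfy \eqref{flux}, \eqref{data} and
\[
|F_0|+\dots+|F_N|\le c_\Omega\min\{\nu,\eta\}.
\]
\end{theo}

\subsection{An existence result in symmetric domains}
A vector field is called \emph{symmetric} if its first component is even and its second component is odd in $x_2$.

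\begin{theo}\label{T4}
Suppose that $\Omega$ is symmetric about the $x_1$-axis and that this axis meets every $\Gamma_i$. Let the data satisfy \eqref{flux} and \eqref{data}, with $a$, $b_*$, $f$ symmetric and $e$ odd in $x_2$. Then for all $\nu,\eta>0$ problem \eqref{MHD}--\eqref{BC} has a weak solution with $u$ and $b$ symmetric.
\end{theo}

\section{Preliminaries}\label{S3}

\subsection{Some inequalities}
In this subsection $c$ depends only on $\Omega$. Let $d(x)$ be the distance from $x$ to $\pO$. In a collar $\{d\le d_0\}$ we use coordinates $(s,y)$, where $y=d(x)$ and $s$ is the arc length parameter of the nearest boundary point. We orient $\pO$ by the unit tangent $\tau=(\nabla d)^\perp$.

Let $U$ be the solution of the homogeneous Stokes system with boundary value $a$. Then
\[
\norm{U}_\infty+\norm{U}_{2,2}\le c\norm{a}_{W^{3/2,2}(\pO)},\qquad \int_\Omega\curl U\curl\varphi\,dx=0\quad\text{for }\varphi\in V.
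\]
We have $\norm{\nabla w}_2=\norm{\curl w}_2$ on $V$, and $\curl\nabla^\perp\alpha=-\Delta\alpha$. So every weak solution satisfies
\begin{equation}\label{divcurl}
\norm{u}_{1,2}\le c\bigl(\norm{\omega}_2+\norm{U}_{1,2}\bigr),\qquad \norm{b}_{1,2}\le c\bigl(\norm{j}_2+\norm{b_*}_{1,2}\bigr).
\end{equation}
We shall also use the inequalities of Hardy and of Gagliardo--Nirenberg:
\begin{align}
\norm{\theta/d}_2&\le c\norm{\nabla\theta}_2&&\text{for }\theta\in W^{1,2}_0(\Omega),\label{Hardy}\\
\norm{\nabla\theta}_4^2&\le c\norm{\theta}_\infty\norm{\theta}_{2,2}&&\text{for }\theta\in W^{2,2}(\Omega).\label{GN}
\end{align}
The next lemma is a form of Stampacchia's truncation argument \cite{Stampacchia}.

\begin{lemm}\label{L:St}
Let $0\le\theta\in W^{1,2}(\Omega)$, and suppose that either $\theta=0$ on $\pO$ or $|\{\theta>0\}|\le|\Omega|/2$. Assume that for every $k\ge0$ the function $z=(\theta-k)_+$ satisfies
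\[
\norm{\nabla z}_2^2\le L\bigl(\norm{z}_{L^1(\pO)}+\norm{z}_2\bigr).
\]
Then $\norm{\theta}_\infty+\norm{\nabla\theta}_2\le cL\,|\{\theta>0\}|^{1/2}$.
\end{lemm}

\begin{proof}
Put $\mu(k)=|\{\theta>k\}|$. The trace and Sobolev--Poincar\'e inequalities in $W^{1,1}(\Omega)$ give
\[
\norm{z}_{L^1(\pO)}+\norm{z}_2\le c\norm{\nabla z}_1\le c\mu^{1/2}\norm{\nabla z}_2 .
\]
Hence $\norm{\nabla z}_2\le cL\mu^{1/2}$, which for $k=0$ is the gradient bound. It also follows that $I(k)=\norm{z}_1\le cL\mu^{3/2}$. Since $I'=-\mu$ almost everywhere, we have $(I^{1/3})'\le-\frac13(cL)^{-2/3}$ as long as $I>0$. Thus $I$ vanishes at $k=3(cL)^{2/3}I(0)^{1/3}\le3cL\mu(0)^{1/2}$.
\end{proof}

\subsection{Reduction to an a priori estimate}

\begin{lemm}\label{L:LS}
Suppose that the weak solutions with data $\lambda(a,b_*,f,e)$, $0\le\lambda\le1$, form a bounded subset of $W^{1,2}(\Omega)\times W^{1,2}(\Omega)$. Then there is a weak solution for $\lambda=1$. Under the hypotheses of Theorem \ref{T4}, the same is true within the class of symmetric solutions.
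\end{lemm}

\begin{proof}
Let $\lambda,t\in[0,1]$ and $(w,\alpha)\in V\times W$. Put $u=\lambda U+w$ and $b=\lambda b_*+\nabla^\perp\alpha$. Define $T_{\lambda,t}(w,\alpha)=(\tilde w,\tilde\alpha)\in V\times W$ by
\begin{align*}
\nu\int_\Omega\curl\tilde w\curl\varphi\,dx&=\lambda\langle f,\varphi\rangle+t\int_\Omega(\omega u^\perp-j\,b^\perp)\cdot\varphi\,dx\qquad(\varphi\in V),\\
-\eta\Delta\tilde\alpha&=\lambda(e-\eta\curl b_*)+t\,u\cdot b^\perp .
\end{align*}
Along a weakly convergent sequence, $u\cdot b^\perp$ converges strongly in $L^2$. The field $\omega u^\perp-j\,b^\perp$ converges weakly in $L^{3/2}$, and hence strongly in $W^{-1,2}$. So $T$ is continuous and compact in all its arguments.

The fixed points of $T_{\lambda,1}$ correspond to the weak solutions with data $\lambda(a,b_*,f,e)$, and are bounded by hypothesis. A fixed point of $T_{0,t}$ satisfies
\[
\nu\norm{\omega}_2^2=-t\int_\Omega j\,u\cdot b^\perp\,dx=-\eta\norm{j}_2^2,
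\]
so it is zero. On a large ball, the Leray--Schauder degree of $I-T_{1,1}$ is therefore equal to that of $I-T_{0,0}=I$, namely $1$. In the symmetric case $T_{\lambda,t}$ preserves the subspace where $w$ is symmetric and $\alpha$ is odd in $x_2$, and we argue in that subspace.
\end{proof}

\subsection{The adjoint of the head pressure operator}
In the rest of this section $u\in C^\infty(\Ob)$ is any solenoidal field whose boundary value $a$ satisfies $\norm{a}_{W^{3/2,2}(\pO)}\le R_0$. We write $a_n=a\cdot n$. The letter $K$ stands for positive constants that depend only on $\Omega$, $\nu$ and $R_0$, with any further dependence shown by a subscript. \emph{These constants do not depend on $u$.}

\begin{prop}\label{P:m}
There is a function $m\in C^\infty(\Ob)$ such that the field $X=mu+\nu\nabla m$ satisfies
\begin{equation}\label{X}
\dv X=0\ \text{ in }\Omega,\qquad X\cdot n=0\ \text{ on }\pO,
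\end{equation}
and the following estimates hold:
\begin{enumerate}
\item[(i)] $K^{-1}\le m\le K$ and $\norm{\nabla m}_2\le K$;
\item[(ii)] $|m(x)-m(x')|\le K|\log\delta|^{-1/2}$ whenever $|x-x'|\le\delta\le1/2$;
\item[(iii)] $\norm{\phi\nabla m}_2\le K\norm{\phi}_{1,2}$ for every $\phi\in W^{1,2}(\Omega)$;
\item[(iv)] $\norm{m}_{2,2}+\norm{\nabla m}_4^2\le\eps\norm{u}_{1,2}+K_\eps$ for every $\eps>0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Existence and positivity.} The weak form of \eqref{X} is
\begin{equation}\label{mweak}
\int_\Omega(\nu\nabla m+mu)\cdot\nabla\chi\,dx=0\qquad\text{for all }\chi\in W^{1,2}(\Omega).
\end{equation}
The bilinear form on the left is a compact perturbation of a coercive one, and the constants solve the adjoint problem. By the Fredholm alternative, \eqref{mweak} has a solution $m\not\equiv0$. It is smooth up to the boundary and satisfies
\begin{equation}\label{mstrong}
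\nu\Delta m+u\cdot\nabla m=0\ \text{ in }\Omega,\qquad \nu\partial_nm=-a_nm\ \text{ on }\pO.
\end{equation}
Changing the sign if necessary, assume that $m$ is positive somewhere. Take $\chi=\min\{m_+,\sigma\}$ with $\sigma>0$. Since $m\nabla\chi=\chi\nabla\chi$, we get
\[
\nu\norm{\nabla\chi}_2^2=-\frac12\int_{\pO}a_n\chi^2\,ds\le K\sigma^2 .
\]
Thus $\chi/\sigma$ is bounded in $W^{1,2}(\Omega)$ as $\sigma\to0$. Its limit, the indicator function of $\{m>0\}$, lies in $W^{1,2}(\Omega)$ and is therefore constant. So $m\ge0$. By the strong maximum principle and Hopf's lemma applied to \eqref{mstrong}, $m>0$ on $\Ob$.

Put $\ell=\log m$. We multiply $m$ by a constant so that each of the sets $\{\ell>0\}$ and $\{\ell<0\}$ has measure at most $|\Omega|/2$.

\textbf{Step 2: Proof of (i).} For $k\in\BR$ take $\chi=(e^{-k}-1/m)_+$ in \eqref{mweak}. On $\{\ell>k\}$ the integrand equals $\nu|\nabla\ell|^2+u\cdot\nabla\ell$, and elsewhere it vanishes. Since $\dv u=0$, the function $z=(\ell-k)_+$ satisfies
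\begin{equation}\label{z}
\nu\norm{\nabla z}_2^2=-\int_{\pO}a_nz\,ds\le K\norm{z}_{L^1(\pO)} .
\end{equation}
The choice $\chi=(1/m-e^{-k})_+$ gives the same bound for $z=(k-\ell)_+$. Lemma \ref{L:St}, applied to $\ell_+$ and $\ell_-$, yields $\norm{\ell}_\infty+\norm{\nabla\ell}_2\le K$. This proves (i).

\textbf{Step 3: Proof of (ii).} Choose $r_0=r_0(\Omega)$ so small that $\pi r_0^2\le|\Omega|/2$ and that $\Sigma_r=\partial B_r(x)\cap\Ob$ is a circle or a single arc for all $x\in\Ob$ and $r\le r_0$. If $k\ge\max_{\Sigma_r}\ell$, the first test function of Step 2 remains admissible after multiplication by the indicator function of $B_r(x)$. Hence \eqref{z} holds for $z=(\ell-k)_+\mathbf 1_{B_r(x)}$. Lemma \ref{L:St} gives $\ell\le\max_{\Sigma_r}\ell+Kr$ in $B_r(x)\cap\Omega$. The lower bound is obtained in the same way, so
\[
\osc_{B_r(x)\cap\Omega}\ell\le\osc_{\Sigma_r}\ell+Kr .
\]
For $\delta\le r_0^2$ the Cauchy--Schwarz inequality on each $\Sigma_r$ gives
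\[
\int_\delta^{\sqrt\delta}\Bigl(\osc_{\Sigma_r}\ell\Bigr)^2\frac{dr}{r}\le2\pi\norm{\nabla\ell}_2^2\le K .
\]
So there is $r\in(\delta,\sqrt\delta)$ with $\osc_{\Sigma_r}\ell\le K|\log\delta|^{-1/2}$. Together with (i), this proves (ii).

\textbf{Step 4: Proof of (iii).} By Sard's theorem, almost every $t$ is a regular value of $m$ and of $m|_{\pO}$. For such $t$, the set $\{m=t\}$ is a finite union of smooth closed curves in $\Omega$ and smooth arcs with endpoints on $\pO$. We claim that each component $\gamma$, of length $|\gamma|$, satisfies
\begin{equation}\label{levelflux}
\int_\gamma|\nabla m|\,ds\le K\min\{1,|\gamma|\}.
\end{equation}

Let $D\subset\Omega$ be an open set bounded by a union $\gamma'$ of such components and by a part $I$ of $\pO$. We apply the divergence theorem in $D$ to $X$ and to $u$. Using \eqref{X} and $m=t$ on $\gamma'$, we obtain
\begin{equation}\label{D}
\nu\int_{\gamma'}\partial_nm\,ds=-t\int_{\gamma'}u\cdot n\,ds=t\int_Ia_n\,ds,
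\end{equation}
where $n$ is the outer normal of $D$. For $D=\{m>t\}$ this gives $\int_{\{m=t\}}|\nabla m|\,ds\le K$. It remains to consider $|\gamma|\le r_1$, with $r_1=r_1(\Omega)$ small. Then $\gamma$ bounds a subdomain $D$ of $\Omega$, either by itself or together with an arc $I\subset\pO$ of length at most $2|\gamma|$. On $\gamma$ the derivative $\partial_nm=\pm|\nabla m|$ has one sign. So \eqref{D} gives $\int_\gamma|\nabla m|\,ds\le K|\gamma|$, and \eqref{levelflux} is proved.

Now let $\phi\in C^\infty(\Ob)$. We have
\[
\max_\gamma\phi^2\le\frac1{|\gamma|}\int_\gamma\phi^2\,ds+2\int_\gamma|\phi||\nabla\phi|\,ds .
\]
Multiplying by \eqref{levelflux}, we find
\[
\int_\gamma\phi^2|\nabla m|\,ds\le K\int_\gamma\bigl(\phi^2+|\phi||\nabla\phi|\bigr)\,ds .
\]
We sum over the components and integrate in $t$. The co-area formula gives
\[
\norm{\phi\nabla m}_2^2\le K\int_\Omega\bigl(\phi^2+|\phi||\nabla\phi|\bigr)|\nabla m|\,dx\le K\norm{\phi\nabla m}_2\norm{\phi}_{1,2}.
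\]
This proves (iii), by density.

\textbf{Step 5: Proof of (iv).} By (i) we have $\norm{mU}_{1,2}\le K$, so $a_nm$ is bounded in $W^{1/2,2}(\pO)$. The estimate for the Neumann problem, \eqref{mstrong} and (iii) then give
\begin{equation}\label{m22}
\norm{m}_{2,2}\le K\bigl(1+\norm{\Delta m}_2\bigr)\le K\bigl(1+\norm{u}_{1,2}\bigr).
\end{equation}
Let $\{\chi_l\}$ be a smooth partition of unity on $\Ob$, subordinate to a fixed finite covering by discs $B_\delta(x_l)$ with $x_l\in\Ob$. Put $m_\delta=\sum_lm(x_l)\chi_l$. By (i) and (ii), $\norm{m_\delta}_{C^2}\le K_\delta$ and $\norm{m-m_\delta}_\infty\le K|\log\delta|^{-1/2}$. We apply \eqref{GN} to $m-m_\delta$ and use \eqref{m22} to get
\begin{equation}\label{m4}
\norm{\nabla m}_4^2\le K|\log\delta|^{-1/2}\norm{u}_{1,2}+K_\delta .
\end{equation}
Finally, multiply the equation in \eqref{mstrong} by $\Delta m$ and write $u=U+w$. Since $w\in V$, an integration by parts gives
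\[
\nu\norm{\Delta m}_2^2=-\int_\Omega(U\cdot\nabla m)\Delta m\,dx+\sum_{i,k}\int_\Omega\partial_kw_i\,\partial_im\,\partial_km\,dx
\le K\norm{\Delta m}_2+\norm{\nabla w}_2\norm{\nabla m}_4^2 .
\]
By \eqref{m4} and Young's inequality, $\norm{\Delta m}_2\le K|\log\delta|^{-1/4}\norm{u}_{1,2}+K_\delta$. We insert this in the first inequality of \eqref{m22} and take $\delta$ small. Together with \eqref{m4}, this proves (iv).
\end{proof}

\subsection{A boundary corrector}
The field $X$ slips along $\pO$, so it cannot be used in \eqref{weak} as it stands. The next lemma removes the slip.

\begin{lemm}\label{L:Y}
For every $\eps>0$ there is a solenoidal field $Y\in C^\infty(\Ob)$ with $Y=X$ on $\pO$ such that
\begin{gather}
\norm{d\,Y}_\infty\le\eps,\qquad \norm{Y}_{1,2}+\norm{Y}_4^2\le\eps\norm{u}_{1,2}+K_\eps,\label{Y1}\\
\norm{\phi Y}_2\le K\norm{\phi}_{1,2}\qquad\text{for every }\phi\in W^{1,2}(\Omega).\label{Y2}
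\end{gather}
The constant in \eqref{Y2} does not depend on $\eps$.
\end{lemm}

\begin{proof}
We work in the collar of one boundary component and add the resulting fields. Let $h(s)$ be the trace of $m$, and put
\[
g=X\cdot\tau=\nu h'+h\,a\cdot\tau .
\]
For $\kappa\in C_0^\infty(-1,1)$ and a periodic function $q$, define
\[
(P_\kappa q)(s,y)=\int_{-1}^1\kappa(t)\,q(s-yt)\,dt .
\]
Parseval's identity and the bound $\int_0^\infty|\hat\kappa(y\xi)|^2dy\le c_\kappa/|\xi|$ show that
\begin{equation}\label{Parseval}
\norm{P_\kappa(q')}_{L^2(\{d<d_0\})}\le c_\kappa\norm{q}_{W^{1/2,2}(\pO)} .
\end{equation}

Fix $\rho\in C_0^\infty(-1,1)$ with $\int\rho=1$. Fix a smooth function $\zeta$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. For $0<\delta<\min\{d_0,\frac12\}$ set
\[
H=y\,P_\rho g,\qquad \Lambda=\zeta(y/\delta)\,H,\qquad Y=\nabla^\perp\Lambda .
\]
Then $Y$ is smooth and solenoidal, and $Y=g\tau=X$ on the boundary. Integration by parts in $t$ gives $\partial_sH=P_{\rho'}g$ and $\partial_yH=-P_{t\rho'}g$. Since $y\,\partial_y[\zeta(y/\delta)]$ is bounded uniformly in $\delta$, we obtain
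\begin{equation}\label{Ypt}
|Y|+|\Lambda|/y\le K\sum_{\kappa}|P_\kappa g|\quad\text{for }y\le\delta,\qquad Y=0\quad\text{for }y\ge\delta,
\end{equation}
where $\kappa$ runs through $\rho$, $\rho'$ and $t\rho'$. Moreover,
\begin{equation}\label{Pg}
|P_\kappa g|\le\nu|P_\kappa(h')|+K,\qquad P_\kappa(h')=\frac1y\int_{-1}^1\kappa'(t)\,h(s-yt)\,dt .
\end{equation}
Because $\int\kappa'=0$, Proposition \ref{P:m}(ii) yields $y|P_\kappa g|\le K|\log\delta|^{-1/2}$ for $y\le\delta$. Hence
\[
\norm{d\,Y}_\infty+\norm{\Lambda}_\infty\le K|\log\delta|^{-1/2}.
\]
We fix $\delta$ so that the right side is at most $\min\{\eps,1\}$.

Each second derivative of $H$ in $(s,y)$ has the form $P_\kappa(g')$ for some $\kappa\in C_0^\infty(-1,1)$. The terms of $\nabla^2\Lambda$ containing a derivative of $\zeta$ are supported in $\delta/2\le y\le\delta$, where they are bounded by $K_\delta$. Therefore \eqref{Parseval} and the trace theorem give
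\[
\norm{\Lambda}_{2,2}\le K\norm{g}_{W^{1/2,2}(\pO)}+K_\delta\le K\norm{m}_{2,2}+K_\delta .
\]
By \eqref{GN}, $\norm{Y}_4^2$ obeys the same bound. Proposition \ref{P:m}(iv), with $\eps/K$ in place of $\eps$, completes the proof of \eqref{Y1}.

By \eqref{Ypt} and \eqref{Pg}, to prove \eqref{Y2} it suffices to bound $\phi P_\kappa(h')$ in $L^2$ for smooth $\phi$. Let $\phi_0(s)=\phi(s,0)$. Then
\[
\phi P_\kappa(h')=P_\kappa\bigl((\phi_0h)'\bigr)+\int_{-1}^1\kappa'(t)\,\frac{\phi(s,y)-\phi_0(s-yt)}{y}\,h(s-yt)\,dt .
\]
By \eqref{Parseval} and Proposition \ref{P:m}(i) and (iii), the $L^2$-norm of the first term is at most $K\norm{\phi m}_{1,2}\le K\norm{\phi}_{1,2}$. In the second term $h$ is bounded, and we split the quotient as
\[
\frac{\phi(s,y)-\phi_0(s)}{y}+\frac{\phi_0(s)-\phi_0(s-yt)}{y}.
\]
The $L^2$-norm of the first part is at most $K\norm{\nabla\phi}_2$, by Hardy's inequality in $y$. That of the second is at most $K\norm{\phi_0}_{W^{1/2,2}(\pO)}$, uniformly for $|t|\le1$, by the definition of the Slobodeckij norm. This proves \eqref{Y2}.
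\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Until the end of Subsection \ref{S43} the data are smooth. We assume that $\norm{a}_{W^{3/2,2}(\pO)}\le R_0$ and that the other norms in \eqref{data} are at most $R$. The constants $K$ keep their meaning. The constants $C$ may depend on $\Omega$, $\nu$, $\eta$, $R_0$ and $R$, and the constants $C_\eps$ also on $\eps$. Let $(u,b)$ be a weak solution, which is then smooth, and put
\[
J=1+\norm{\omega}_2+\norm{j}_2 .
\]
By \eqref{divcurl}, $\norm{u}_{1,2}+\norm{b}_{1,2}\le CJ$.

\subsection{The weighted identity}
Let $0<\eps<1$. Take $m$ and $X$ from Proposition \ref{P:m} and $Y$ from Lemma \ref{L:Y}. The function $Z=|Y|+\nu|\nabla m|$ satisfies
\begin{equation}\label{Z}
\norm{Z}_4^2\le C\eps J+C_\eps,\qquad \norm{\phi Z}_2\le K\norm{\phi}_{1,2}\quad\text{for }\phi\in W^{1,2}(\Omega).
\end{equation}
The following lemma does not require \eqref{Gauss}.

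\begin{lemm}\label{L:key}
We have
\begin{equation}\label{key}
K^{-1}\bigl(\nu\norm{\omega}_2^2+\eta\norm{j}_2^2\bigr)\le C\eps J^2+C_\eps J+\norm{j}_2\norm{Zb}_2 .
\end{equation}
\end{lemm}

\begin{proof}
Since $\curl X=m\omega+u^\perp\cdot\nabla m$ and $u^\perp\cdot X=\nu\,u^\perp\cdot\nabla m$, the viscous and inertial terms combine pointwise:
\[
\nu\omega\curl X-\omega u^\perp\cdot X=\nu m\omega^2 .
\]
By Ohm's law,
\[
j\,b^\perp\cdot X=mj(\eta j-e)+\nu j\,b^\perp\cdot\nabla m .
\]
The field $\varphi=X-Y$ belongs to $V$. Inserting it in \eqref{weak}, we obtain the identity
\begin{equation}\label{identity}
\begin{aligned}
\int_\Omega m(\nu\omega^2+\eta j^2)\,dx={}&\langle f,X-Y\rangle+\int_\Omega m\,e\,j\,dx+\nu\int_\Omega\omega\curl Y\,dx\\
&-\int_\Omega\omega u^\perp\cdot Y\,dx+\int_\Omega j\,b^\perp\cdot(Y-\nu\nabla m)\,dx .
\end{aligned}
\end{equation}

Proposition \ref{P:m}(i) bounds the left side from below by the left side of \eqref{key}. Parts (i), (iii) and (iv) give $\norm{X}_{1,2}\le CJ$. So, by \eqref{Y1}, the first three terms on the right are at most $C\eps J^2+C_\eps J$. For the fourth we write $u=U+w$ with $w\in V$, and use \eqref{Hardy} and \eqref{Y1}:
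\[
\Bigl|\int_\Omega\omega u^\perp\cdot Y\,dx\Bigr|\le\norm{\omega}_2\bigl(\norm{w/d}_2\norm{d\,Y}_\infty+\norm{U}_\infty\norm{Y}_2\bigr)\le C\eps J^2+C_\eps J .
\]
The fifth term is at most $\norm{j}_2\norm{Zb}_2$.
\end{proof}

\subsection{The size of the Maxwell stress}

\begin{lemm}\label{L:b}
If \eqref{Gauss} holds, then $\norm{b}_4^2\le CJ$.
\end{lemm}

\begin{proof}
By \eqref{Gauss}, $b_*=\nabla^\perp A_*$ for a single-valued function $A_*$ of mean zero, and $\norm{A_*}_\infty+\norm{A_*}_{2,2}\le C$. Put $A=A_*+\alpha$. Then $b^\perp=-\nabla A$ and $j=-\Delta A$, so Ohm's law becomes
\[
-\eta\Delta A+u\cdot\nabla A=e\ \text{ in }\Omega,\qquad A=A_*\ \text{ on }\pO .
\]
For $k\ge0$ the function $z=(A-\norm{A_*}_\infty-k)_+$ vanishes on $\pO$. When we test with it the drift term disappears, and $\eta\norm{\nabla z}_2^2\le\norm{e}_2\norm{z}_2$. Lemma \ref{L:St} gives $A\le C$. The same argument applies to $-A$. Since $\norm{A}_{2,2}\le CJ$, the assertion follows from \eqref{GN}.
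\end{proof}

\subsection{The a priori estimate}\label{S43}
By Lemma \ref{L:b} and \eqref{Z},
\[
\norm{j}_2\norm{Zb}_2\le J\norm{b}_4\norm{Z}_4\le C\sqrt\eps\,J^2+C_\eps J^{3/2}.
\]
Hence \eqref{key} gives
\[
J^2\le C\sqrt\eps\,J^2+C_\eps J^{3/2},
\]
where $C$ does not depend on $\eps$. We choose $\eps$ so that $C\sqrt\eps\le\frac12$, and conclude that
\begin{equation}\label{apriori}
\norm{u}_{1,2}+\norm{b}_{1,2}\le C(\Omega,\nu,\eta,R_0,R).
\end{equation}
The data $\lambda(a,b_*,f,e)$, $0\le\lambda\le1$, satisfy the same hypotheses with the same $R_0$ and $R$. So Lemma \ref{L:LS} yields a solution for smooth data.

\subsection{General data}\label{S44}
Let the data satisfy \eqref{data}. We can write $b_*=b_0+\nabla^\perp A_*$, where $A_*\in W^{2,2}(\Omega)$ and $b_0$ is a smooth solenoidal field with the fluxes $G_i$. Under \eqref{Gauss} we take $b_0=0$. Approximate $a$, $A_*$, $f$ and $e$ by smooth functions in their respective norms, preserving \eqref{flux}. The corresponding solutions satisfy \eqref{apriori} uniformly. A subsequence converges weakly in $W^{1,2}(\Omega)$ and strongly in every $L^q(\Omega)$, $q<\infty$. This allows us to pass to the limit in \eqref{BC}, in Ohm's law and in \eqref{weak}. Theorem \ref{T1} is proved. \qed

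\section{Proof of Theorem \ref{T2}}\label{S5}

We keep the notation of Section \ref{S4} and start with smooth data. Without \eqref{Gauss} the potential $A$ is multivalued, and Lemma \ref{L:b} is not available. We use instead the second inequality in \eqref{Z}, together with \eqref{divcurl}:
\[
\norm{j}_2\norm{Zb}_2\le K\norm{j}_2\norm{b}_{1,2}\le K_1\norm{j}_2^2+CJ .
\]
Here $K_1$ depends only on $\Omega$, $\nu$ and $R_0$. Let $K_2$ be the constant $K$ on the left of \eqref{key}, and put $\eta_0=2K_1K_2$. For $\eta\ge\eta_0$ the term $K_1\norm{j}_2^2$ is absorbed by the left side of \eqref{key}. What remains is $J^2\le C\eps J^2+C_\eps J$, and a small $\eps$ gives \eqref{apriori}.

Existence for smooth data now follows from Lemma \ref{L:LS}. General data are approximated as in Subsection \ref{S44}. This is legitimate because the approximations of $a$ eventually have norm less than $R_0$. \qed

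\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S6}

\subsection{Leray's argument by contradiction}
Suppose that the hypothesis of Lemma \ref{L:LS} fails. Then there are weak solutions $(u_k,b_k)$, with data $\lambda_k(a,b_*,f,e)$, such that $\lambda_k\to\lambda_0\in[0,1]$ and
\[
J_k^2:=\nu\norm{\omega_k}_2^2+\eta\norm{j_k}_2^2\to\infty .
\]
By \eqref{divcurl}, along a subsequence,
\[
u_k/J_k\rightharpoonup v\in V,\qquad b_k/J_k\rightharpoonup B\in\nabla^\perp W\qquad\text{in }W^{1,2}(\Omega).
\]
In particular $B\cdot n=0$ on $\pO$. From now on $\omega=\curl v$ and $j=\curl B$, so that $\nu\norm{\omega}_2^2+\eta\norm{j}_2^2\le1$.

Divide \eqref{weak} by $J_k^2$ and let $k\to\infty$. We find that $\omega v^\perp-jB^\perp\in L^{3/2}(\Omega)$ is orthogonal to $V$. Hence there is $\Phi\in W^{1,3/2}(\Omega)$ with
\begin{equation}\label{ideal}
\nabla\Phi=\omega v^\perp-jB^\perp .
\end{equation}
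This is the momentum equation of ideal MHD, and $\Phi$ is its total head pressure.

Next take $\varphi=u_k-\lambda_kU$ in \eqref{weak}. By Ohm's law,
\[
J_k^2=-\lambda_k\int_\Omega(\omega_ku_k^\perp-j_kb_k^\perp)\cdot U\,dx+O(J_k).
\]
Dividing by $J_k^2$ and using \eqref{ideal}, we obtain in the limit
\begin{equation}\label{one}
1=-\lambda_0\int_\Omega\nabla\Phi\cdot U\,dx=-\lambda_0\int_{\pO}\Phi\,a\cdot n\,ds .
\end{equation}

\subsection{The head pressure on the boundary}
The following lemma is the MHD counterpart of \cite[Corollary 4.6]{GY}. For Euler flows that vanish on the boundary, the result goes back to \cite{KP,Amick}.

\begin{lemm}\label{L:const}
The trace of $\Phi$ on each $\Gamma_i$ is a constant $\Phi_i$.
\end{lemm}

\begin{proof}
In the collar, \eqref{ideal} gives
\[
\tau\cdot\nabla\Phi=\omega\,(v\cdot\nabla d)-j\,(B\cdot\nabla d).
\]
The functions $v\cdot\nabla d$ and $B\cdot\nabla d$ are of class $W^{1,2}$ and vanish on $\pO$. By Hardy's inequality, $y^{-1}\partial_s\Phi$ is integrable in the collar. So for every smooth function $\chi$ on $\Gamma_i$,
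\[
\Bigl|\int_{\Gamma_i}\Phi\chi'\,ds\Bigr|=\lim_{\delta\to0}\frac1\delta\Bigl|\int_0^\delta\!\!\int\chi\,\partial_s\Phi\,ds\,dy\Bigr|\le\max|\chi|\lim_{\delta\to0}\int_0^\delta\!\!\int\frac{|\partial_s\Phi|}{y}\,ds\,dy=0 .\qedhere
\]
\end{proof}

In view of \eqref{flux}, identity \eqref{one} becomes
\begin{equation}\label{one2}
1=-\lambda_0\sum_{i=1}^N(\Phi_i-\Phi_0)F_i .
\end{equation}

\subsection{Reaching a contradiction}

\begin{proof}[Proof of Theorem \ref{T3}]
The trace and Poincar\'e inequalities and \eqref{ideal} give
\[
|\Phi_i-\Phi_0|\le c\norm{\nabla\Phi}_1\le c\bigl(\norm{\omega}_2\norm{v}_2+\norm{j}_2\norm{B}_2\bigr)\le\frac{c_1}{\min\{\nu,\eta\}},
\]
where $c_1$ depends only on $\Omega$. With $c_\Omega=1/(2c_1)$, the right side of \eqref{one2} is at most $\frac12$. This contradiction shows that Lemma \ref{L:LS} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
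We adapt Amick's argument \cite{Amick}, in the form used in \cite[Section 7]{GY}. The above reasoning is now carried out in the symmetric class, so $v$ and $B$ are symmetric. Extend them to symmetric fields in $W^{1,2}(\BR^2)$. Their second components vanish on the $x_1$-axis, so Hardy's inequality gives $v_2/x_2,\ B_2/x_2\in L^2$. By \eqref{ideal}, $\partial_1\Phi=-\omega v_2+jB_2$. Therefore $\partial_1\Phi/x_2\in L^1(\Omega)$.

Each $\Gamma_i$ crosses the axis orthogonally at two points. The part of the axis in $\Omega$ thus consists of $N+1$ segments, which link all the boundary components in a chain. Suppose that one of them joins $\Gamma_i$ to $\Gamma_l$. For small $\delta$, let $Q_\delta$ be the component of $\Omega\cap\{0<x_2<\delta\}$ adjacent to it. Integrating $\partial_1\Phi$ over $Q_\delta$ and using Lemma \ref{L:const}, we get
\[
|\Phi_i-\Phi_l|=\frac1\delta\Bigl|\int_{Q_\delta}\partial_1\Phi\,dx\Bigr|\le\int_{Q_\delta}\frac{|\partial_1\Phi|}{x_2}\,dx\to0\qquad\text{as }\delta\to0 .
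\]
Hence all the $\Phi_i$ coincide, which contradicts \eqref{one2}. The symmetric version of Lemma \ref{L:LS} completes the proof.
\end{proof}

\end{document}
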